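\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}^2}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The $k$-planar conjecture for one-ended graphs of asymptotic dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally finite, one-ended, quasi-transitive graph that can be drawn in the plane with a bounded number of crossings on each edge. We prove that $X$ is quasi-isometric to the Euclidean or the hyperbolic plane, unless it is nonamenable and has asymptotic dimension one. Mackay, MacManus and Spriano answered the underlying question of Georgakopoulos and Papasoglu for coarsely simply connected graphs. Our argument needs no condition of that kind, and it also answers the question for all finitely generated linear groups in characteristic zero.
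\end{abstract}

\maketitle

\section{Introduction}
A graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge. A $k$-planar graph of bounded degree is \emph{almost planar}, meaning that it has a Lipschitz, boundedly many-to-one map to a planar graph of bounded degree. Our main result is as follows.

\begin{theorem}\label{t:main}
Let $X$ be a connected, locally finite, quasi-transitive graph that is one-ended and almost planar. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $X$ is quasi-isometric to $\R^2$.
\item $X$ is quasi-isometric to $\Hy$.
\item $X$ is nonamenable, has asymptotic dimension one, and has a regular map to $\Hy$.
\end{enumerate}
In particular, if $\asdim X\geq 2$, then $X$ is quasi-isometric to a planar graph.
\end{theorem}

Georgakopoulos and Papasoglu \cite[Problem 9.4]{GP} asked whether a locally finite quasi-transitive graph is quasi-isometric to a planar graph exactly when it is $k$-planar for some $k$. Esperet and Giocanti \cite{EG} proved that the condition is necessary. Its sufficiency has become known as the \emph{$k$-planar conjecture}. MacManus \cite{Mac} showed that a finitely generated group quasi-isometric to a planar graph is virtually a free product of free and surface groups, so for Cayley graphs the conjecture predicts an algebraic classification.

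The closest earlier result is due to Mackay, MacManus and Spriano \cite{MMS}. They proved the conjecture for coarsely simply connected graphs, and hence for finitely presented groups. A one-ended, coarsely simply connected, quasi-transitive graph has asymptotic dimension at least two \cite{FW,Gen}, so Theorem \ref{t:main} contains the one-ended case of their theorem. Almost planar graphs have asymptotic dimension at most two \cite{BST,BBEGLPS}. Thus we settle the one-ended conjecture in the larger of the two possible dimensions.

Unlike finite presentability, a lower bound on asymptotic dimension passes from a subgroup to the whole group. For example, a one-ended almost planar group is virtually a surface group as soon as it contains a single one-ended finitely presented subgroup. The lower bound can also be read off from the group algebra. This gives the following result, in which nothing is assumed about ends or presentations.

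\begin{corollary}\label{c:groups}
Let $G$ be a finitely generated group with an almost planar Cayley graph. Suppose that, for some field $K$ and some subgroup $H$ of finite index, the group algebra $KH$ embeds in a division ring. Then $G$ is virtually a free product of free and surface groups.

In particular, this holds if $G$ is linear over a field of characteristic zero or is virtually locally indicable.
\end{corollary}

We do not settle the conjecture for all quasi-transitive graphs. Our argument does not decide whether case (c) occurs, and it says nothing about inaccessible graphs.

The proof has two steps. When $X$ is nonamenable, we first use circle packings to replace the planar target by $\Hy$. The energy estimate in this step is of the kind used by Benjamini and Schramm \cite{BS}. We then show that the resulting map is a quasi-isometry on arbitrarily large pieces of $X$, which suffices by homogeneity. To find the pieces, we consider the components of the preimage of a ball that cannot be pushed off its center. We call them sheets. If $\asdim X\geq2$, there are sheets near every vertex, and where their number is extremal they fit together into a coarse inverse. This extremal argument is modeled on the proofs by David and Semmes \cite{DS} and Bonk and Kleiner \cite{BK} that suitable maps of bounded multiplicity into $\R^n$ are injective on some open set.

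\section{Preliminaries and notation}
Graphs have bounded degree and, unless stated otherwise, are connected. We identify a graph with its vertex set, equipped with the path metric. Balls are closed in graphs and open in $\Hy$. For a set $A$ of vertices, $\partial A$ is the set of edges with exactly one endpoint in $A$, and $N(A)$ is the set of vertices outside $A$ that have a neighbor in $A$.

Following \cite{BST}, a map $f$ from a graph $X$ to a metric space is \emph{regular} if there are a constant $L\geq1$ and a function $m$ such that
\begin{equation}\label{e:regular}
d(f(x),f(y))\leq L\,d(x,y)\qquad\text{and}\qquad \#f^{-1}(B(p,R))\leq m(R)
\end{equation}
for all $x,y,p,R$. When the target is $\Hy$ or a graph, it is enough to check the second condition for $R=1$. So $X$ is almost planar if and only if it has a regular map to a planar graph. A $k$-planar drawing gives such a map: place a new vertex at every crossing.

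Regular maps can be composed. Quasi-isometries between graphs are regular, and so are inclusions of finitely generated subgroups. Hence almost planarity is a quasi-isometry invariant and passes to finitely generated subgroups.

A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices, and \emph{transitive} if it has one. Every quasi-transitive graph is quasi-isometric to a transitive graph. Indeed, an orbit is $R$-dense for some $R$, and we may join two of its points whenever their distance is at most $2R+1$.

An infinite graph is \emph{nonamenable} if there is $h>0$ with $\#\partial A\geq h\,\#A$ for all finite $A$, and \emph{amenable} otherwise. In the nonamenable case, every finitely supported $\psi:X\to\R$ satisfies
\begin{equation}\label{e:cheeger}
\sum_x\psi(x)^2\leq C\sum_{xy\in E(X)}(\psi(x)-\psi(y))^2.
\end{equation}
To see this, apply the definition to the level sets of $\psi^2$ and use the Cauchy--Schwarz inequality.

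We say that $\asdim X\leq n$ if, for every $r$, there is a partition of $X$ into sets of uniformly bounded diameter such that each ball of radius $r$ meets at most $n+1$ of them. See \cite{BD} for equivalent definitions. Asymptotic dimension, amenability and the number of ends are quasi-isometry invariants. In a transitive graph, the inequality $\asdim X\geq2$ can be detected near every vertex.

\begin{lemma}\label{l:witness}
Let $X$ be transitive with $\asdim X\geq2$. There is an integer $r\geq1$ with the following property. For each $M$ there is $D$ such that no ball $B$ of radius $D$ can be partitioned into sets of diameter at most $M$ so that every $r$-ball contained in $B$ meets at most two of them.
\end{lemma}

\begin{proof}
Take $r$ for which the definition of $\asdim X\leq1$ fails, and suppose that no $D$ works for some $M$. By transitivity, arbitrarily large balls about one vertex have such partitions. Along a subsequence, the corresponding equivalence relations stabilize on every finite set. The limit is a partition of $X$ that contradicts the choice of $r$.
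\end{proof}

\subsection{Group algebras and asymptotic dimension}
The next proposition is needed only for Corollary \ref{c:groups}. Its proof is a variant of the arguments of \cite{FW,Gen}, with linear algebra in place of a finite presentation.

\begin{proposition}\label{p:division}
Let $H$ be a finitely generated one-ended group and $K$ a field. If $KH$ embeds in a division ring $\mathcal D$, then $\asdim H\geq2$.
\end{proposition}

\begin{proof}
Let $S$ be a finite generating set and let $X$ be the Cayley graph, with an edge $(h,s)$ oriented from $h$ to $hs$. Identify a finitely supported cochain $c:H\times S\to K$ with the vector $(c_s)\in(KH)^S$, where $c_s=\sum_h c(h,s)h$. Then $c(hg,s)$ is the coefficient of $h$ in $c_sg^{-1}$. So for each word $w$ representing the identity there are elements $a_{w,s}\in KH$ such that $c$ sums to zero along all loops labeled $w$ if and only if
\[
\sum_{s\in S}c_s\,a_{w,s}=0.
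\]
These equations define left subspaces of the finite-dimensional space $\mathcal D^S$, so finitely many of them imply the rest. Hence there is $\ell$ such that a finitely supported cochain vanishing on all loops of length at most $\ell$ vanishes on all loops.

Such a cochain equals $d\phi$ for some $\phi:X\to K$. As $X$ is one-ended, $\phi$ is constant off a finite set, and we normalize it to be finitely supported. It is then supported on the finite components of the graph obtained by deleting the support of $c$. Up to translation, there are finitely many edge sets of any given diameter. Therefore $\phi$ is supported within a distance of the support of $c$ that depends only on the diameter of that support.

Suppose that $\asdim X\leq1$. Partition $X$ into sets of diameter at most $M$ so that each $\ell$-ball meets at most two parts. Let $A$ be the union of the parts that meet $B(1,n)$. For parts $U\subseteq A$ and $U'\not\subseteq A$, let $c_{U,U'}$ be the restriction of $d\chi_A$ to the edges between $U$ and $U'$. A loop of length at most $\ell$ that uses one of these edges lies in $U\cup U'$, so $c_{U,U'}$ agrees with $d\chi_A$ along it. Thus $c_{U,U'}$ vanishes on all loops of length at most $\ell$.

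It follows that $c_{U,U'}=d\phi_{U,U'}$, where $\phi_{U,U'}$ is supported within a distance $M'$ of $U'$ and $M'$ does not depend on $n$. The finitely supported functions $\chi_A$ and $\sum\phi_{U,U'}$ have the same coboundary, so they are equal. Each $U'$ is disjoint from $B(1,n)$. For $n>M'$ the second function therefore vanishes at the identity, while the first does not. This is a contradiction.
\end{proof}

\section{Separators and circle packings}
In this section $X$ is transitive, one-ended and almost planar. Fix a regular map $g:X\to P$ to a planar graph. For each edge $e=xy$ of $X$, choose a shortest path $\gamma_e$ from $g(x)$ to $g(y)$. These paths have bounded length, and each vertex of $P$ lies on a bounded number of them. We replace $P$ by their union. Below, $C$ denotes constants that depend only on $X$, $P$ and $g$.

The graph $P$ is one-ended. Indeed, a finite subset of $P$ meets only finitely many paths $\gamma_e$. If we delete the corresponding edges from $X$, all but finitely many edges lie in a single component. Their paths form a connected subgraph of $P$ that avoids the given subset and contains all but finitely many vertices.

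The amenable case is a combination of standard facts, which we include for completeness.

\begin{lemma}\label{l:amenable}
If $X$ is amenable, then it is quasi-isometric to $\R^2$.
\end{lemma}

\begin{proof}
Let $t\geq1$, and choose a finite nonempty set $A$ with $\#\partial A\leq\#A/\sqrt t$. The paths of the edges inside $A$ form a planar graph with at most $C\#A$ vertices. By the theorem of Lipton and Tarjan \cite{LT}, we can remove at most $C\#A/\sqrt t$ of its vertices so that every remaining component has at most $t$ vertices. Delete the edges inside $A$ whose paths contain a removed vertex. This splits $A$ into sets of size at most $Ct$, whose boundaries have total size at most $C\#A/\sqrt t$. One of these sets, $A'$, satisfies
\[
\#A'\leq Ct,\qquad \#\partial A'\leq C\,\#A'/\sqrt t.
\]

Let $\varrho(n)$ be the least radius of a ball with at least $n$ vertices. Amenable transitive graphs are unimodular \cite{SW}, so the inequality of Coulhon and Saloff-Coste \cite[Lemma 10.46]{LP} gives $\#\partial A'\geq\#A'/(2\varrho(2\#A'))$. Hence $\varrho(Ct)\geq\sqrt t/C$ for all $t$, and $X$ has at most quadratic growth.

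By Trofimov's theorem \cite{Tro}, a transitive graph of polynomial growth is quasi-isometric to a finitely generated nilpotent group. A nilpotent group of at most quadratic growth is virtually $\Z^d$ with $d\leq2$. Since $X$ is one-ended, $d=2$.
\end{proof}

For the other case we use the circle packing theorem of Koebe, Andreev and Thurston (see \cite{Ste}). It states that the $1$-skeleton of a simplicial triangulation of the sphere is the tangency graph of a family of closed round discs with disjoint interiors.

\begin{proposition}\label{p:packing}
If $X$ is nonamenable, then it has a regular map to $\Hy$.
\end{proposition}

\begin{proof}
Fix $o\in X$. Let $E_n$ be the infinite component of $P\setminus B(g(o),n)$ and let $P_n=P\setminus E_n$. The graphs $P_n$ are finite and exhaust $P$. Contract $E_n$ to a single vertex $\infty$ and discard loops and repeated edges. The result $P_n^+$ is a finite connected planar graph, in which only $\infty$ can have large degree.

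Embed $P_n^+$ in the sphere and subdivide the resulting cell decomposition barycentrically twice. We get a simplicial triangulation in which each edge of $P_n^+$ has become a path of length four. The vertices lying on the subdivided $P_n$ have bounded degree and are not adjacent to $\infty$. Let $(D_v)$ be a packing for this triangulation. We normalize it so that $D_\infty$ is the complement of the open unit disc, and we identify that disc with $\Hy$.

Suppose that $v\neq\infty$ has degree $j$ and is not adjacent to $\infty$. Move the hyperbolic center of $D_v$ to the origin, and let $t$ be its Euclidean radius. The $j$ neighboring discs separate $D_v$ from the unit circle, and each subtends an angle of at most $2\arcsin\frac{1-t}{1+t}$ at the origin. So the hyperbolic radius of $D_v$ satisfies
\[
\log\frac{1+t}{1-t}\leq-\log\sin(\pi/j).
\]
For $x\in g^{-1}(P_n)$, let $f_n(x)$ be the hyperbolic center of $D_{g(x)}$. The radius bound gives
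\begin{equation}\label{e:fn-lip}
d(f_n(x),f_n(y))\leq C\qquad\text{whenever $xy\in E(X)$ and $\gamma_{xy}\subseteq P_n$.}
\end{equation}

Next fix $p\in\Hy$. Let $\phi(z)=\max\{0,\min\{1,2-d(z,p)\}\}$ on $\Hy$, and let $\phi=0$ on $D_\infty$. Write $\omega_v$ for the oscillation of $\phi$ on $D_v$, so that $\omega_\infty=0$. After a M\"obius automorphism of the disc taking $p$ to the origin, $\phi$ becomes a fixed function that is Lipschitz for the Euclidean metric. The squares of the Euclidean radii of the discs other than $D_\infty$ sum to at most one. Therefore
\[
\sum_v\omega_v^2\leq C.
\]

Put $\psi=\phi\circ f_n$ on the finite set $g^{-1}(P_n)$, and $\psi=0$ elsewhere. For an edge $xy$, the path $\gamma_{xy}$ gives a walk of bounded length in the subdivided $P_n^+$. Consecutive discs of the walk are tangent, so $|\psi(x)-\psi(y)|$ is at most the sum of the $\omega_v$ along it. Each $v\neq\infty$ lies on a bounded number of these walks. By \eqref{e:cheeger},
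\begin{equation}\label{e:fn-mult}
\#f_n^{-1}(B(p,1))\leq\sum_x\psi(x)^2\leq C\sum_v\omega_v^2\leq C.
\end{equation}

Compose $f_n$ with an isometry so that $f_n(o)$ is the origin. By \eqref{e:fn-lip}, a subsequence converges pointwise to a Lipschitz map $X\to\Hy$. The bound \eqref{e:fn-mult} passes to the limit because the balls are open.
\end{proof}

\section{Sheets}
Throughout this section, $X$ is transitive with $\asdim X\geq2$, and $f:X\to\Hy$ satisfies \eqref{e:regular}. Let $r$ be given by Lemma \ref{l:witness}, and set
\[
\delta=\frac1{2r},\qquad \epsilon=\frac{\delta}{2L},\qquad \rho=\frac3\epsilon.
\]

We now work in the upper half-plane. For $p=\xi_p+i\eta_p$ and $z=\xi+i\eta$, put
\[
u_p(z)=\arsinh\frac{\xi-\xi_p}{\eta},\qquad v_p(z)=\log\frac{\eta}{\eta_p}.
\]
These are the signed distances from $z$ to the vertical geodesic and to the horizontal horocycle through $p$, so both are $1$-Lipschitz. The point of that geodesic nearest to $z$ has height $\eta\cosh u_p(z)$. Hence
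\begin{equation}\label{e:uv}
d(z,p)\leq2|u_p(z)|+|v_p(z)|.
\end{equation}
Let $\Sigma$ be the boundary of the square $[-1,1]^2$. Distances in $\R^2$ are measured in the maximum norm. With $\kappa(t)=\max\{-1,\min\{1,t\}\}$, define
\[
F_p:\Hy\to[-1,1]^2,\qquad F_p=\bigl(\kappa(\epsilon u_p),\kappa(\epsilon v_p)\bigr).
\]
This map is $\epsilon$-Lipschitz, and by \eqref{e:uv} it takes values in $\Sigma$ outside $B(p,\rho)$.

Let $R\geq\rho$, and let $A$ be a component of the subgraph induced on $f^{-1}(B(p,R))$. Note that $f(N(A))$ is disjoint from $B(p,R)$. We call $A$ \emph{removable} if there is a map $\Phi:A\cup N(A)\to\Sigma$ such that
\begin{equation}\label{e:removable}
\Phi=F_p\circ f\ \text{ on }N(A),\qquad |\Phi(x)-\Phi(y)|\leq\delta\ \text{ for each edge $xy$ meeting }A.
\end{equation}
Otherwise we call $A$ an \emph{$R$-sheet over $p$}. There are at most $m(R)$ such sheets. They are pairwise disjoint, and each has diameter at most $m(R)$.

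We need two properties of sheets. The first is that a large sheet contains smaller sheets over all nearby points.

\begin{lemma}\label{l:heredity}
For all $R_0\geq\rho$ and $n\geq0$ there is $T(R_0,n)\geq R_0+n$ with the following property. If $R\geq T(R_0,n)$ and $d(p,q)\leq n$, then every $R$-sheet over $p$ contains an $R_0$-sheet over $q$.
\end{lemma}

\begin{proof}
We first find $R'\geq R_0+L$, independent of $p$ and $q$, such that $F_p(z)$ and $F_q(z)$ lie on a common side of the square whenever $d(z,q)\geq R'$. We have $|v_p-v_q|\leq n$. So if $|v_q(z)|\geq1/\epsilon+n$, the second coordinates of $F_p(z)$ and $F_q(z)$ are both $1$ or both $-1$. Otherwise, \eqref{e:uv} gives $|u_q(z)|\geq(R'-1/\epsilon-n)/2$, while
\[
|\sinh u_p(z)-\sinh u_q(z)|=\frac{|\xi_p-\xi_q|}{\eta}\leq e^{1/\epsilon+n}\sinh n.
\]
For large $R'$, the first coordinates are then both $1$ or both $-1$.

Choose an $(\epsilon/2)$-Lipschitz function $\chi:\Hy\to[0,1]$ that equals $1$ on $B(q,R')$ and vanishes outside $B(q,R'+2/\epsilon)$. Put
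\[
F=\chi F_q+(1-\chi)F_p,\qquad T(R_0,n)=R'+2/\epsilon+n.
\]
Then $F$ is $2\epsilon$-Lipschitz. It equals $F_q$ on $B(q,R_0+L)$ and $F_p$ outside $B(p,R)$. By the choice of $R'$, it takes values in $\Sigma$ outside $B(q,R_0)$.

Let $A$ be an $R$-sheet over $p$. Every component of $f^{-1}(B(q,R_0))$ that meets $A$ is contained in $A$. Suppose that all these components are removable. Define $\Phi$ on each of them to be a map as in \eqref{e:removable}, and let $\Phi=F\circ f$ on the rest of $A\cup N(A)$. For each such component $A'$ we have $F\circ f=F_q\circ f$ on $N(A')$, so $\Phi$ changes by at most $\delta$ along the edges meeting $A'$. Along the other edges meeting $A$ it changes by at most $2\epsilon L=\delta$. Finally, $\Phi$ takes values in $\Sigma$ and equals $F_p\circ f$ on $N(A)$. Thus $A$ is removable, a contradiction.
\end{proof}

The second property is that sheets occur everywhere. This is the only place where the asymptotic dimension is used.

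\begin{lemma}\label{l:dense}
For each $R\geq\rho$ there is $D$ such that every ball of radius $D$ in $X$ meets an $R$-sheet over some point.
\end{lemma}

\begin{proof}
Put $\ell=rL$ and $R^*=R+5\ell$, and fix an integer $b\geq e^{2R^*}$. Partition the half-plane into the mutually isometric tiles
\[
[jb^{k+2},(j+1)b^{k+2})\times[b^k,b^{k+1}),\qquad j,k\in\Z.
\]
The tiles with a given $k$ form a row. The corners of the tiles are the points $jb^{k+1}+ib^k$. If $p$ is a corner, then $B(p,2R^*)$ lies in the rectangle
\[
|\xi-\xi_p|<b\eta_p,\qquad \eta_p/b<\eta<b\eta_p.
\]
This rectangle contains no other corner, so the balls $B(p,R^*)$ about distinct corners are disjoint. Moreover, the tile containing a point $z$ of the rectangle depends only on the signs of the two coordinates of $F_p(z)$, where zero counts as positive. We write this tile as $\tau_p(F_p(z))$. Thus $\tau_p$ assigns to each pair of signs a tile whose closure contains $p$.

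We claim that a closed disc of radius $\ell$ meeting three tiles has its center within $3\ell$ of a corner. The disc meets at most two rows, since $\log b>2\ell$. It meets at most two tiles in each row, since distinct vertical sides in a row are at distance at least $\arsinh b>2\ell$. So it meets the line between two rows, and also a vertical side in one of these rows. That side ends at a corner on the line, and this corner is within $2\ell$ of the disc. The claim follows.

Now let $B$ be a ball of $X$ that meets no $R$-sheet. For each corner $p$, all components of $f^{-1}(B(p,R))$ that meet $B$ are removable. Combining the maps in \eqref{e:removable}, we get $\Phi_p:B\to\Sigma$ that changes by at most $\delta$ along edges and equals $F_p\circ f$ outside $f^{-1}(B(p,R))$. Assign a tile to each $x\in B$ by
\[
\tau(x)=\begin{cases}
\tau_p(\Phi_p(x))&\text{if $f(x)\in B(p,R^*)$ for a corner $p$},\\
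\text{the tile containing }f(x)&\text{otherwise}.
\end{cases}
\]
Whenever $f(x)$ is at distance at least $R$ from all corners, $\tau(x)$ is the tile containing $f(x)$.

We check that $\tau$ takes at most two values on each ball $B(x,r)\subseteq B$. Suppose first that $d(f(x),p)<R+4\ell$ for a corner $p$. Then $\tau=\tau_p\circ\Phi_p$ on $B(x,r)$. One coordinate of $\Phi_p(x)$ is $\pm1$, and on $B(x,r)$ it differs from this value by at most $r\delta=1/2$. Its sign is therefore constant, which leaves at most two values for $\tau$. If there is no such corner, then $\tau(y)$ is the tile containing $f(y)$ for all $y\in B(x,r)$, and the claim applies.

Each fiber of $\tau$ is mapped by $f$ into the $R^*$-neighborhood of a tile. By \eqref{e:regular}, it has at most $M'$ points, where $M'$ does not depend on $B$. Split each fiber into the classes of the equivalence relation generated by the pairs of its points at distance at most $2r$. The classes have diameter at most $M=2rM'$, and an $r$-ball meets at most one class from each fiber. So every $r$-ball contained in $B$ meets at most two classes. Hence $B$ cannot have the radius $D$ that Lemma \ref{l:witness} assigns to $M$.
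\end{proof}

\section{Proof of the main theorem}
We may assume that $X$ is transitive. The three cases exclude one another, since $\R^2$ and $\Hy$ have asymptotic dimension two and are not quasi-isometric. If $X$ is amenable, Lemma \ref{l:amenable} gives (a). Otherwise Proposition \ref{p:packing} gives a regular map $f:X\to\Hy$. An infinite connected graph has asymptotic dimension at least one, so either (c) holds or $\asdim X\geq2$. We assume the latter and prove (b).

For $R\geq\rho$, let $s(R)$ be the largest number of $R$-sheets over a single point. This is a positive integer by Lemma \ref{l:dense}. Choose $R_0\geq\rho$ for which $s(R_0)$ is as small as possible. Let $D$ be given by Lemma \ref{l:dense} for $R_0$, and let $R_1=T(R_0,1)$.

Fix a large $n$ and put $R=\max\{T(R_0,n),T(R_1,n)\}$. By the choice of $R_0$, some point $p$ has at least $s(R_0)$ different $R$-sheets over it. Let $q\in B(p,n)$. By Lemma \ref{l:heredity}, each of these disjoint sheets contains an $R_0$-sheet over $q$. But there are at most $s(R_0)$ of the latter. Therefore
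\begin{equation}\label{e:unique}
\text{each $R$-sheet over $p$ contains exactly one $R_0$-sheet over $q$.}
\end{equation}
Fix one $R$-sheet $A$ over $p$. For $q\in B(p,n)$, let $A_q\subseteq A$ be the sheet given by \eqref{e:unique}, and choose a vertex $\sigma(q)\in A_q$.

Since $d(f(\sigma(q)),q)<R_0$, we have
\begin{equation}\label{e:lower}
d(q,q')\leq L\,d(\sigma(q),\sigma(q'))+2R_0,\qquad q,q'\in B(p,n).
\end{equation}
For the opposite bound, suppose first that $d(q,q')\leq1$. By Lemma \ref{l:heredity}, $A$ contains an $R_1$-sheet over $q$, which in turn contains $R_0$-sheets over both $q$ and $q'$. By \eqref{e:unique}, these are $A_q$ and $A_{q'}$. Hence $d(\sigma(q),\sigma(q'))\leq m(R_1)$. As $B(p,n)$ is convex, it follows that
\begin{equation}\label{e:upper}
d(\sigma(q),\sigma(q'))\leq m(R_1)\,(d(q,q')+1),\qquad q,q'\in B(p,n).
\end{equation}

We next show that
\begin{equation}\label{e:onto}
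d\bigl(x,\sigma(B(p,n))\bigr)\leq D+m(R_0)\qquad\text{whenever }d(x,\sigma(p))\leq\frac{n-2R_0}{L}-D.
\end{equation}
Given such an $x$, Lemma \ref{l:dense} provides a point $q\in\Hy$, an $R_0$-sheet $A'$ over $q$, and a vertex $y\in A'$ with $d(x,y)\leq D$. A geodesic from $\sigma(p)$ to $y$ has length at most $(n-2R_0)/L$, so $f$ maps it into $B(p,n-R_0)$. In particular $q\in B(p,n)$, and $f(A')\subseteq B(p,n+R_0)\subseteq B(p,R)$. The geodesic and $A'$ together form a connected subset of $f^{-1}(B(p,R))$ that meets $A$. Hence $A'\subseteq A$, and \eqref{e:unique} gives $A'=A_q$. Thus $d(y,\sigma(q))\leq m(R_0)$, which proves \eqref{e:onto}.

None of $L$, $R_0$, $R_1$ and $D$ depends on $n$. Precompose $\sigma$ with an isometry of $\Hy$ and postcompose it with an automorphism of $X$. We obtain maps $\sigma_n:B(i,n)\to X$ that send $i$ to a fixed vertex and satisfy \eqref{e:lower}, \eqref{e:upper} and \eqref{e:onto} with $p=i$. Let $Z$ be a maximal $1$-separated subset of $\Hy$. By \eqref{e:upper} and local finiteness, a subsequence of $(\sigma_n)$ is eventually constant at each point of $Z$. The limit $\sigma_\infty:Z\to X$ is a quasi-isometric embedding.

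Finally, let $x\in X$. For large $n$, \eqref{e:onto} gives $q_n$ with $d(x,\sigma_n(q_n))\leq D+m(R_0)$. The points $q_n$ remain bounded by \eqref{e:lower}, so along a further subsequence they are within distance $1$ of a single $z\in Z$. Then $d(x,\sigma_\infty(z))\leq D+m(R_0)+2m(R_1)$. So $\sigma_\infty$ is a quasi-isometry, and (b) holds. The last assertion of the theorem follows because both $\R^2$ and $\Hy$ are quasi-isometric to $1$-skeleta of regular tilings. \qed

\begin{proof}[Proof of Corollary \ref{c:groups}]
Since $KH$ has no zero divisors, $H$ is torsion-free. By the theorems of Grushko and Stallings, $H=H_1*\dots*H_j*F$, where $F$ is free and each $H_i$ is finitely generated and one-ended. Each $H_i$ is almost planar, and $\asdim H_i\geq2$ by Proposition \ref{p:division}. By Theorem \ref{t:main}, it is quasi-isometric to $\R^2$ or $\Hy$.

A finitely generated group quasi-isometric to a complete Riemannian plane is virtually a closed surface group. This is the theorem of Mess, Tukia, Gabai and Casson--Jungreis; see \cite{Bow}. So $H_i$ has a normal surface subgroup $N_i$ of finite index. By the Kurosh subgroup theorem, the kernel of $H\to\prod_iH_i/N_i$ is a free product of a free group and conjugates of the $N_i$. This kernel has finite index in $G$.

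It remains to check the two examples. The rational group algebra of a locally indicable group embeds in a division ring \cite{JL}. If $G$ is linear in characteristic zero, then Cassels' embedding theorem \cite{Cas} embeds it in $GL_d(\Z_p)$ for some $d$ and some odd prime $p$. The first congruence subgroup $U$ of $GL_d(\Z_p)$ is a uniform pro-$p$ group, so $\F_p[[U]]$ is a Noetherian domain \cite[Chapter 7]{DDMS}. Its division ring of fractions contains $\F_pH$, where $H=G\cap U$.
\end{proof}

\begin{remark}
One-endedness was used to construct the map to $\Hy$, but not in Section 4 or in the construction of $\sigma_\infty$. So a quasi-transitive graph with any number of ends that has a regular map to $\Hy$ either is quasi-isometric to $\Hy$ or has asymptotic dimension at most one. In particular, Proposition \ref{p:packing} fails without one-endedness. The free product of $\Z$ with a closed hyperbolic surface group is nonamenable and has a planar Cayley graph, but it has no regular map to $\Hy$.
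\end{remark}

\end{document}
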